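\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\def\P{\mathbb P}
\def\N{\mathbb N}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\C{\mathcal C}
\def\F{\mathcal F}
\def\K{\mathcal K}
\def\LL{\mathcal L}
\def\dd{\,\mathrm{d}}
\def\ee{\mathrm{e}}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\mnorm}[1]{|\!|\!| #1 |\!|\!|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{\Large A Feller test for uniqueness and non-explosion of stochastic functional differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Estimating Laplace transforms of level crossing times, we prove that a stochastic functional differential equation with bounded memory, Brownian noise and continuous coefficients has a unique maximal strong solution whenever an integral test of Feller type is satisfied. This hypothesis is strictly weaker than the known one-sided Lipschitz and one-sided Osgood conditions, and it also covers the Yamada--Watanabe condition. The same test at infinity excludes explosion. For a class of scalar equations the tests are necessary as well as sufficient for uniqueness of the zero solution and for non-explosion. We also determine exactly which componentwise concave moduli of continuity guarantee well-posedness. In particular, Lipschitz dependence of the noise on the past moves the Yamada--Watanabe threshold from $\int_{0+}\omega^{-2}=\infty$ to $\int_{0+}\omega^{-1}=\infty$. The underlying stochastic Gronwall lemma is proved in an appendix.
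\end{abstract}

\section{Introduction}

Von Renesse and Scheutzow \cite{RS} proved that the functional equation $\dd X=f(X_t)\dd t+g(X_t)\dd W$ has a unique maximal strong solution if its coefficients are continuous and satisfy
\begin{equation}\label{osgood}\tag{O}
2\langle f(x)-f(y),x(0)-y(0)\rangle+\mnorm{g(x)-g(y)}^2\le\rho(\norm{x-y}^2)
\end{equation}
on compact sets, with $\rho$ linear. They excluded explosion under a similar growth condition. Shao, Wang and Yuan \cite{SWY} admitted concave $\rho$ with $\int_{0+}\dd u/\rho(u)=\infty$, under a separate bound on $g$. Mehri and Scheutzow \cite{MS} treated linear $\rho$ and martingale noise, and Geiss \cite{G} treated non-decreasing $\rho$ with $\int_{0+}\dd u/\rho(u)=\infty$ and L\'evy noise. To our knowledge the latter is the weakest monotonicity condition available for equations with memory. In another direction, Huang and Wang \cite{HW} extended the Yamada--Watanabe theorem \cite{YW} on H\"older diffusion coefficients to systems with memory in the drift only. Results which need non-degenerate noise, such as \cite{B}, are of a different nature.

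Condition \eqref{osgood} takes no account of the size of the radial noise in the difference of two solutions, or of the position of this difference relative to its past maximum. We replace it by an integral test which uses both (Theorem \ref{local}), and we do the same for the growth condition (Theorem \ref{global}). Two further results give exact thresholds. Theorem \ref{converse} shows that the tests are sharp for symmetric scalar equations which depend on $x(0)$ and $\norm x$. Theorem \ref{moduli} settles how much of the Yamada--Watanabe theorem survives, in any dimension, when the noise depends on the past. No H\"older exponent below one is then sufficient, but the modulus $u\log(1/u)$ in the present state still is, whereas \eqref{osgood} allows only the power $1/2$ of the logarithm. A failure of the Yamada--Watanabe threshold for McKean--Vlasov equations was recently found in \cite{BNP}.

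We keep the framework of \cite{RS}: Brownian noise, bounded memory, and autonomous continuous coefficients. Within it our results strictly contain those based on \eqref{osgood}. We do not treat the jumps and the random coefficients of \cite{MS,G}.

The proofs follow the running maximum of a process from one level to the next. This idea is taken from \cite[Lemma 5.1]{RS}. Here the steps are infinitesimal and each level has its own test function, built from a scale and a speed density as in the tests of Feller \cite{F} and Khasminskii \cite{Kh}. The resulting estimate, Lemma \ref{gronwall} in the appendix, resembles Lehoczky's formula \cite{L} for diffusions and their maxima. It needs no regularity with respect to the level. For equations without memory, radial test functions were used for uniqueness in \cite{WY}, and the stabilizing effect of radial noise was pointed out in \cite{Sw}.

\section{Set Up and Main Results}

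Fix $r>0$ and equip $\C=C([-r,0],\R^d)$ with the sup-norm $\norm\cdot$. Segments of a path are written $X_t(u)=X(t+u)$, $u\in[-r,0]$, and $\mnorm G^2=\mathrm{tr}(GG^*)$. We study
\begin{equation}\label{sfde}
\dd X(t)=f(X_t)\dd t+g(X_t)\dd W(t),\qquad X_0=\varphi,
\end{equation}
where $f:\C\to\R^d$ and $g:\C\to\R^{d\times m}$ are always continuous. A \emph{modulus} is a continuous, concave, non-decreasing map $[0,\infty[\to[0,\infty[$ which vanishes exactly at $0$. By $\int_{0+}=\infty$ we mean divergence on every small interval $]0,\varepsilon[$, and by $\int^\infty=\infty$ divergence on every half-line.

To a triple $(z,F,G)\in\R^d\times\R^d\times\R^{d\times m}$ with $z\ne0$ we attach the numbers
\[
A=\frac{|G^*z|^2}{2|z|^2},\qquad B=\frac{2\langle F,z\rangle+\mnorm G^2-2A}{2|z|}.
\]
If $\dd Z=F\dd t+G\dd W$, then $B$ is the drift and $2A$ the variance rate of $|Z|$.

\begin{definition}[Slow Set]\label{slow}
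Let $s,h>0$. A set $\Gamma$ of triples with $|z|\le s$ is \emph{$(s,h)$-slow} if there are $v\in[0,s[$ and positive functions $q\in C^1(]v,s])$, $a\in C(]v,s])$ such that
\begin{equation}\label{slow1}
q(s)=1,\qquad\int_v^sq(u)\dd u\le h,\qquad\int_v^s\frac{\dd u}{q(u)a(u)}\ge\frac1h,
\end{equation}
and all triples in $\Gamma$ with $|z|>v$ satisfy
\begin{equation}\label{slow2}
A\le a(|z|),\qquad q(|z|)B+q'(|z|)A\le h.
\end{equation}
\end{definition}

Here $q$ plays the role of a scale density and $1/(qa)$ that of a speed density. Up to a constant, $h$ bounds the speed at which the running maximum of $|Z|$ passes the level $s$. Our hypothesis is the following.
\begin{equation}\label{T0}\tag{T$_0$}
\begin{minipage}{11.8cm}
For every compact $C\subset\C$ there are $r_C\in]0,r]$ and a positive measurable function $h_C$ with $\int_{0+}\dd s/h_C(s)=\infty$ such that, for all small $s>0$, the set $\Gamma_C(s)$ of triples
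\[\bigl(x(0)-y(0),\,f(x)-f(y),\,g(x)-g(y)\bigr),\]
where $x,y\in C$, $x=y$ on $[-r,-r_C]$ and $\norm{x-y}=s$, is $(s,h_C(s))$-slow.
\end{minipage}
\end{equation}

We give four sufficient conditions for \eqref{T0}. In each of them $(z,F,G)$ ranges over $\Gamma_C(s)$, and all constants and functions may depend on $C$.

\smallskip\noindent
(a) \emph{Osgood monotonicity.} Let $2\langle F,z\rangle+\mnorm G^2\le\rho(s^2)$, where $\rho$ is positive and non-decreasing on $]0,\infty[$ and $\int_{0+}\dd u/\rho(u)=\infty$. Take $v=0$, $q(u)=u/s$ and a large constant $a$. The last integral in \eqref{slow1} is infinite and $qB+q'A=(2\langle F,z\rangle+\mnorm G^2)/(2s)$, so we may take $h_C(s)=(\rho(s^2)+s^2)/(2s)$. The integral $\int_{0+}\dd s/h_C(s)=\int_{0+}\dd u/(\rho(u)+u)$ diverges, because its part over $u\in[2^{-k-1},2^{-k}]$ is at least $\frac14\min\{1,2^{-k}/\rho(2^{-k})\}$. Linear $\rho$ is condition (M) of \cite{RS}.

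\smallskip\noindent
(b) \emph{Yamada--Watanabe.} Let $d=1$, $zF\le|z|\kappa(s)$ and $\mnorm G\le\omega(|z|)$, with moduli satisfying $\int_{0+}\kappa^{-1}=\int_{0+}\omega^{-2}=\infty$. Take $v=0$, $q=1$, $a=\omega^2$ and $h_C(s)=\kappa(s)+s$.

\smallskip\noindent
(c) \emph{Monotonicity near the maximum only.} Let $0<\lambda<1$ and $\mnorm G\le Ks$, and suppose that $\langle F,z\rangle\le Ks^2$ whenever $|z|>\lambda s$. Take $v=\lambda s$, $q=1$, $a=K^2s^2$, and for $h_C(s)$ a large multiple of $s$. Such restrictions are known from Razumikhin's method in stability theory, cf.\ \cite{Mao}.

\smallskip\noindent
(d) \emph{Discounted radial noise.} Let $0<\delta<2$, let $\omega$ be a modulus with $\int_{0+}u^{\delta-1}\omega(u)^{-\delta}\dd u=\infty$, and suppose that for $z\neq0$
\[
2\langle F,z\rangle+\mnorm G^2-2\delta A\le Ks^2,\qquad A\le K(\omega(|z|)+s)^2.
\]
Adding $u$ to $\omega(u)$ does not affect the integral condition. After doing so, define $w=w(s)\le s$ by $\omega(w)=s$. Take $v=w/2$, $q(u)=(u/s)^{1-\delta}$ and $a(u)=K(\omega(u)+s)^2$. Then $qB+q'A\le Ks(s/v)^\delta$ for $|z|>v$, $\int_v^sq\le s/(2-\delta)$, and $\int_v^w1/(qa)\ge c\,(w/s)^\delta/s$ with $c>0$ independent of $s$. So a multiple of $s(s/w)^\delta$ serves as $h_C(s)$. The test holds since, by Fubini's theorem,
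\[
\int_0^\varepsilon w(s)^\delta s^{-1-\delta}\dd s=\int_0^{w(\varepsilon)}u^{\delta-1}\bigl(\omega(u)^{-\delta}-\varepsilon^{-\delta}\bigr)\dd u=\infty.
\]

Both (c) and (d) contain equations outside (a) and (b). Let $d=m=1$, $\phi(u)=-\mathrm{sign}(u)\sqrt{|u|}$, and let $\omega$ be a modulus equal to $u\log(1/u)$ near $0$. Consider
\begin{align*}
f(x)&=\phi\bigl(x(0)-\tfrac12\norm x\bigr),& g(x)&=\norm x;\\
f(x)&=0,& g(x)&=\omega(|x(0)|)+\norm x.
\end{align*}
The first pair satisfies (c) with $\lambda=1/2$, the second (d) with $\delta=1$. Let $C$ consist of the $1$-Lipschitz functions bounded by $1$, and take $y=0$. Whatever $r_C$ is, for small $s$ every $z\in[0,s]$ occurs in $\Gamma_C(s)$ with this $y$. The choice $z=0$ rules out (b). In (a), the choice $z=s/4$ forces $\rho(s^2)\ge s^{3/2}/4$ for the first pair, and $z=s$ forces $\rho(s^2)\ge s^2\log^2s$ for the second. In both cases $1/\rho$ is integrable at $0$.

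\medskip
A \emph{set-up} consists of a filtered probability space satisfying the usual conditions, an $m$-dimensional $(\F_t)$-Brownian motion $W$ and an $\F_0$-measurable $\C$-valued $\varphi$. A continuous adapted process \emph{solves \eqref{sfde} up to} a finite stopping time $\tau$ if $X_0=\varphi$ and the integrated equation holds on $[0,\tau]$.

\begin{definition}[Solutions]
A \emph{local solution} $(X,\sigma)$ consists of a predictable time $\sigma>0$ and a process on $[-r,\sigma[$ which solves \eqref{sfde} up to every stopping time $\tau<\sigma$. It is \emph{strong} if this holds for the augmented filtration generated by $\varphi$ and $W$, and \emph{global} if $\sigma=\infty$ almost surely. As in \cite{RS}, it is \emph{maximal} if, almost surely on $\{\sigma<\infty\}$, no sequence $X_{t_i}$ with $t_i\nearrow\sigma$ stays in a compact subset of $\C$.

\emph{Pathwise uniqueness} holds if, on every set-up, any two processes which solve \eqref{sfde} up to a bounded stopping time agree up to that time. The equation is \emph{well posed} if, in addition, every set-up carries a unique maximal solution and this solution is strong.
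\end{definition}

\begin{theorem}\label{local}
Under \eqref{T0}, equation \eqref{sfde} is well posed.
\end{theorem}

\begin{theorem}\label{global}
Suppose that there is a positive measurable function $h$ with $\int^\infty\dd s/h(s)=\infty$ such that, for all large $s$,
\begin{equation}\label{Tinf}\tag{T$_\infty$}
\{(x(0),f(x),g(x)):\ \norm x=s\}\ \text{ is $(s,h(s))$-slow.}
\end{equation}
Then every local solution is bounded on $[-r,\sigma[$, almost surely on $\{\sigma<\infty\}$. If moreover $f$ and $g$ are bounded on bounded sets, every maximal solution is global.
\end{theorem}

The computation in (a), carried out at infinity, shows that the hypotheses of \cite[Theorem 2.3]{RS} imply \eqref{Tinf}.

For the converse let $d=m=1$ and
\begin{equation}\label{scalar}
f(x)=b(x(0),\norm x),\qquad g(x)=\sqrt{2a(x(0),\norm x)},
\end{equation}
where $a,b$ are continuous on $\{(u,s):|u|\le s\}$, $a$ is even and $b$ is odd in $u$, and $a(u,s)>0$ for $s>0$. For $0\le v<s$ put
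\begin{gather*}
q_s(u)=\exp\int_u^s\frac{b(w,s)}{a(w,s)}\dd w,\qquad P_s(v)=\int_v^sq_s(u)\dd u,\qquad Q_s(v)=\int_v^s\frac{\dd u}{q_s(u)a(u,s)},\\
h_*(s)=\min_{0\le v<s}\max\bigl\{P_s(v),\,1/Q_s(v)\bigr\}.
\end{gather*}
Since $Q_s(v)\to0$ as $v/s\to1$, locally uniformly in $s>0$, the minimum is attained and $h_*$ is positive and continuous.

\begin{theorem}\label{converse}
Let $f,g$ be given by \eqref{scalar}.
\begin{enumerate}
\item[(i)] Suppose $a(0,0)=0$. All local solutions with $\varphi=0$ vanish identically if and only if $\int_{0+}\dd s/h_*(s)=\infty$.
\item[(ii)] If $\int^\infty\dd s/h_*(s)=\infty$, every maximal solution is global. Otherwise no solution starting from a sufficiently large constant $\varphi$ is global.
\end{enumerate}
\end{theorem}

As an illustration take $c>0$ and the locally Lipschitz equation
\[
\dd X(t)=-X(t)^3\dd t+\frac{c\norm{X_t}^2}{\sqrt{\log(\ee+\norm{X_t})}}\dd W(t).
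\]
The growth condition of \cite{RS} fails for every $c$, as one sees at $x(0)=0$. Here $a=c^2s^4/(2\log(\ee+s))$ and $q_s(u)=\exp\{(u^4-s^4)/(4a)\}\le1$. Hence $1/Q_s(0)\le h_*(s)\le\max\{s,1/Q_s(0)\}$, and
\[
Q_s(0)\asymp a^{-3/4}\ee^{s^4/(4a)}\asymp s^{1/(2c^2)-3}(\log s)^{3/4}\qquad(s\to\infty).
\]
Thus all maximal solutions are global exactly when $c\le1/2$.

Our last theorem concerns componentwise bounds. Let $\kappa,\omega,\eta$ be moduli, and write $g_i$ for the $i$-th row of $g$.
\begin{equation}\label{Y}\tag{Y}
\begin{minipage}{11.8cm}
For every compact $C\subset\C$ there are $K_C>0$ and $r_C\in]0,r]$ such that for all $i$ and all $x,y\in C$ which agree on $[-r,-r_C]$, with $z=x(0)-y(0)$,
\[
\begin{aligned}
z_i\,(f_i(x)-f_i(y))&\le K_C|z_i|\,\kappa(\norm{x-y}),\\
|g_i(x)-g_i(y)|&\le K_C\bigl(\omega(|z_i|)+\eta(\norm{x-y})\bigr).
\end{aligned}
\]
\end{minipage}
\end{equation}

\begin{theorem}\label{moduli}
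Fix $d,m\ge1$ and moduli $\kappa,\omega,\eta$. Every equation \eqref{sfde} satisfying \eqref{Y} is well posed if and only if
\begin{equation}\label{test}
\int_{0+}\frac{s\dd s}{s\kappa(s)+\eta(s)\bigl(\omega(s)+\eta(s)\bigr)}=\infty.
\end{equation}
If \eqref{test} fails, there are bounded coefficients satisfying \eqref{Y} for which both pathwise uniqueness and uniqueness in law fail.
\end{theorem}

Deducing \eqref{osgood} from \eqref{Y} would put $(\omega+\eta)^2$ in the denominator of \eqref{test}. The theorem says that the term $\omega^2$ can be dropped and that nothing else can. If $\kappa(s)=\eta(s)=s$, then \eqref{test} reads $\int_{0+}\dd u/\omega(u)=\infty$. If $\kappa(s)=s$, $\omega(s)=s\log^{p_1}(1/s)$ and $\eta(s)=s\log^{p_2}(1/s)$ near $0$, with $0\le p_2\le p_1$, it reads $p_1+p_2\le1$ instead of $2p_1\le1$. The non-zero solutions constructed for Theorems \ref{converse}(i) and \ref{moduli} live on a suitable set-up; we do not claim that they are strong.

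\section{Proof of Theorem \ref{local}}\label{seclocal}

We first reduce the theorem to pathwise uniqueness. We use the Yamada--Watanabe principle \cite{YW} in the following form, see \cite[Theorem 1.5 and Proposition 2.13]{Ku}. Suppose an It\^o equation with bounded measurable non-anticipative coefficients has a solution on some set-up, and any two solutions on a common set-up are indistinguishable. Then it has a strong solution on every set-up with the same law of $\varphi$.

\begin{lemma}\label{reduction}
If pathwise uniqueness holds, then \eqref{sfde} is well posed.
\end{lemma}

\begin{proof}
Put $\Theta=|f|+\mnorm g$. For $N\in\N$ and a continuous path $w$ on $[-r,\infty[$ let $\sigma_N(w)=N\wedge\inf\{t\ge0:\Theta(w_t)\ge N\}$, and consider
\begin{equation}\label{stopped}
\dd X(t)=1_{\{t<\sigma_N(X)\}}\bigl(f(X_t)\dd t+g(X_t)\dd W(t)\bigr),\qquad X_0=\varphi.
\end{equation}
Multiplying $f$ and $g$ by $N/(N\vee\Theta)$ gives bounded continuous coefficients. By Lemma \ref{weak} the corresponding equation has a solution on some set-up, for any initial law. Stopped at $\sigma_N$, it solves \eqref{stopped}. Two solutions $X,Y$ of \eqref{stopped} on one set-up agree up to $\sigma_N(X)\wedge\sigma_N(Y)$. These two times therefore coincide, and $X=Y$. So any given set-up carries a unique strong solution $X^N$ of \eqref{stopped}.

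By uniqueness, $X^{N+1}$ stopped at $\sigma_N$ equals $X^N$. Hence the times $\sigma_N=\sigma_N(X^N)$ increase to a limit $\sigma$, and the $X^N$ are restrictions of one process $X$. If $N'$ exceeds both $N$ and $\max_{t\le\sigma_N}\Theta(X_t)$, then $\sigma_{N'}>\sigma_N$. Thus the $\sigma_N$ announce $\sigma$, and $(X,\sigma)$ is a strong local solution.

On $\{\sigma<\infty\}$ the function $\Theta(X_t)$ is unbounded on $[0,\sigma[$. Suppose that $X_{t_i}$ stays in a compact set for some $t_i\nearrow\sigma<\infty$. By the Arzel\`a--Ascoli theorem $X$ is then uniformly continuous on $]\sigma-r,\sigma[$, so it extends continuously to $[-r,\sigma]$. This makes $\Theta(X_t)$ bounded, a contradiction. Hence $(X,\sigma)$ is maximal.

Any other maximal solution $(Y,\sigma')$ agrees with $X$ before $\sigma\wedge\sigma'$. On $\{\sigma<\sigma'\}$ all $X_t$, $t<\sigma$, lie in the compact set $\{Y_t:t\le\sigma\}$, so this event is null. By symmetry $\sigma=\sigma'$.
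\end{proof}

We shall localize as follows. If $X$ is a continuous process on $[-r,T]$ and $\varepsilon>0$, there is a compact $C\subset\C$ with
\begin{equation}\label{tight}
\P\{X_t\in C\text{ for all }t\in[0,T]\}\ge1-\varepsilon.
\end{equation}
Indeed, the law of $X$ is tight and the map $(t,w)\mapsto w_t$ is continuous.

\begin{proof}[Proof of Theorem \ref{local}]
Let $X,Y$ solve \eqref{sfde} up to a stopping time $\tau\le T$, and stop both at $\tau$. Put
\[
Z=X-Y,\qquad F(t)=f(X_t)-f(Y_t),\qquad G(t)=g(X_t)-g(Y_t),
\]
and $Z^*(t)=\max_{0\le u\le t}|Z(u)|$. Choose a compact $C$ satisfying \eqref{tight} for both processes, and let
\[
\zeta_j=\tau\wedge jr_C\wedge\inf\{t\ge0:(X_t,Y_t)\notin C\times C\},\qquad j\ge0.
\]
We show by induction that $Z=0$ on $[-r,\zeta_j]$ almost surely. This is clear for $j=0$. Assume it for $j$. If $t<\zeta_{j+1}$, then $Z$ vanishes on $[-r,t-r_C]$, and therefore
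\begin{equation}\label{runmax}
X_t,Y_t\in C,\qquad X_t=Y_t\text{ on }[-r,-r_C],\qquad\norm{X_t-Y_t}=Z^*(t).
\end{equation}
The set $\K=\{(s,z,F,G):s\ge0,\ (z,F,G)\in\Gamma_C(s)\}$ is compact, being a continuous image of a closed subset of $C\times C$. By \eqref{runmax} it contains $(Z^*(t),Z(t),F(t),G(t))$ for $t<\zeta_{j+1}$. Lemma \ref{gronwall} with $\zeta=\zeta_{j+1}$ gives, for small $\beta>\alpha>0$,
\[
\P\{Z^*(\zeta_{j+1})\ge\beta\}\le\exp\Bigl\{2T-\frac13\int_\alpha^\beta\frac{\dd s}{h_C(s)}\Bigr\}.
\]
Letting $\alpha\to0$ and then $\beta\to0$ completes the induction.

For $jr_C\ge T$ we have $\zeta_j=\tau$ with probability at least $1-2\varepsilon$. Since $\varepsilon$ is arbitrary, pathwise uniqueness holds, and Lemma \ref{reduction} applies.
\end{proof}

\section{Proof of Theorem \ref{global}}

Let $(X,\sigma)$ be a local solution. The event $\{\sigma<\infty\}$ is covered by the countably many events $\{t_0<\sigma<t_0+r,\ \norm{X_{t_0}}\le\alpha\}$, where $t_0\ge0$ is rational and $\alpha\in\N$ is so large that \eqref{Tinf} holds for $s\ge\alpha$. We shift time by $t_0$ and condition on $\{t_0<\sigma,\ \norm{X_{t_0}}\le\alpha\}\in\F_{t_0}$. For the first assertion it then suffices to show that $X$ is almost surely bounded on $[0,\sigma\wedge r[$ when $\norm\varphi\le\alpha$.

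Write $X^*(t)=\max_{0\le u\le t}|X(u)|$. For $t<\sigma\wedge r$ we have $\norm{X_t}=X^*(t)$ as soon as $X^*(t)\ge\alpha$. Let $\sigma_n$ announce $\sigma$, and choose $C$ as in \eqref{tight} for $X$ stopped at $\sigma_n\wedge r$. We apply Lemma \ref{gronwall} to $Z=X$ with
\[
\zeta=\sigma_n\wedge r\wedge\inf\{t\ge0:X_t\notin C\},\qquad\K=\{(\norm x,x(0),f(x),g(x)):x\in C\}.
\]
For $\beta>\alpha$ this yields
\[
\P\{X^*(\sigma_n\wedge r)\ge\beta\}\le\varepsilon+\exp\Bigl\{2r-\frac13\int_\alpha^\beta\frac{\dd s}{h(s)}\Bigr\}.
\]
The first assertion follows on letting $\varepsilon\to0$, $n\to\infty$ and $\beta\to\infty$, in this order.

Now let $f,g$ be bounded on bounded sets. Almost surely on $\{\sigma<\infty\}$, both integrands in \eqref{sfde} are then bounded on $[0,\sigma[$, so $X(t)$ converges as $t\nearrow\sigma$. Hence $\{X_t:t<\sigma\}$ is relatively compact. For a maximal solution this forces $\P\{\sigma<\infty\}=0$.\hfill$\Box$

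\section{Proof of Theorem \ref{converse}}

For a triple $(x(0),f(x),g(x))$ with $\norm x=s$ and $u=|x(0)|>0$ we have $A=a(u,s)$ and $B=b(u,s)$. Hence $q_s(u)B+q_s'(u)A=0$, and these triples form an $(s,h_*(s))$-slow set. Sufficiency in (ii) follows from Theorem \ref{global}. Sufficiency in (i) follows from the uniqueness proof in Section \ref{seclocal} with the solution $Y=0$, in which case only pairs with $y=0$ need to be included in $\K$.

For necessity, let $X$ start from the constant segment $\alpha>0$ and put
\begin{equation}\label{theta}
\theta_s=r\wedge\inf\{t\ge0:|X(t)|\ge s\},\qquad s\ge\alpha.
\end{equation}
Note that $s_1\le\norm{X_t}\le s_2$ for $\theta_{s_1}<t<\theta_{s_2}$. We claim that if $X$ solves \eqref{sfde} up to $\theta_\beta$, then
\begin{equation}\label{lower}
\E\,\ee^{-\theta_\beta}\ge\exp\Bigl\{-3\int_\alpha^\beta\frac{\dd s}{h_*(s)}\Bigr\}.
\end{equation}

Fix $s\in[\alpha,\beta]$, and let $\psi$ solve $a(\cdot,s)\psi''+b(\cdot,s)\psi'=2\psi$ on $[-s,s]$ with $\psi(0)=1$, $\psi'(0)=0$. Then $\psi$ is even and $(\psi'/q_s)'=2\psi/(q_sa(\cdot,s))$. So $\psi$ and $\psi'/q_s$ increase on $[0,s]$, and for $0\le v<s$
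\[
\psi'(s)\le\frac{\psi'(v)}{q_s(v)}+2\psi(s)Q_s(v),\qquad\psi(s)\ge P_s(v)\frac{\psi'(v)}{q_s(v)}.
\]
If $P_s(0)Q_s(0)\le1$, take $v=0$. Otherwise take $v$ with $P_s(v)Q_s(v)=1$. In both cases $h_*(s)\le1/Q_s(v)$ and
\begin{equation}\label{kac}
\psi'(s)/\psi(s)\le3Q_s(v)\le3/h_*(s).
\end{equation}
(Estimates of this kind are classical in the theory of strings, cf.\ \cite{KK}.)

Extend $\psi$ to an even $C^2$ function which is non-decreasing on $[0,\infty[$. By uniform continuity there is $\delta>0$ such that
\[
a(u,s')\psi''(u)+b(u,s')\psi'(u)\ge\psi(u)\qquad\text{for }|s'-s|\le\delta,\ |u|\le s'.
\]
Let $s_1<s_2$ belong to $[s-\delta,s+\delta]\cap[\alpha,\beta]$. Then $\ee^{-t}\psi(X(t))$ is a bounded submartingale between $\theta_{s_1}$ and $\theta_{s_2}$. On $\{\theta_{s_1}<r\}$ this gives
\[
\psi(s_1)\ee^{-\theta_{s_1}}\le\psi(s_2)\,\E\bigl(\ee^{-\theta_{s_2}}\,\big|\,\F_{\theta_{s_1}}\bigr).
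\]
The same holds on the complement, where both times equal $r$. Thus the non-decreasing function $\Lambda(u)=-\log\E\,\ee^{-\theta_u}$ satisfies $\Lambda(s_2)-\Lambda(s_1)\le\log\psi(s_2)-\log\psi(s_1)$. As $s$ was arbitrary, $\Lambda$ is Lipschitz on $[\alpha,\beta]$, and $\Lambda'\le3/h_*$ almost everywhere by \eqref{kac}. Since $\Lambda(\alpha)=0$, we obtain \eqref{lower}.

If $X$ is global, then $\theta_\beta\to r$ as $\beta\to\infty$, and \eqref{lower} gives $r\le3\int_\alpha^\infty\dd s/h_*(s)$. When the integral converges, this is false for large $\alpha$. This proves (ii).

If the integral in (i) converges, choose $\beta$ with $3\int_0^\beta\dd s/h_*(s)\le r/2$. Multiply $f,g$ by a continuous cut-off function of $\norm x$ which equals $1$ for $\norm x\le2\beta$. By Lemma \ref{weak} the modified equation has solutions $X^n$ starting from the constants $1/n<\beta$. By \eqref{lower},
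\[
\P\Bigl\{\max_{0\le t\le r}|X^n(t)|\ge\beta\Bigr\}\ge\ee^{-r/2}-\ee^{-r}>0.
\]
The event is given by a closed set of paths. The bound therefore also holds for the limit provided by Lemma \ref{weak}, which starts from $0$. Before its absolute value reaches $2\beta$, this limit is a local solution of the original equation, and it does not vanish identically.\hfill$\Box$

\section{Proof of Theorem \ref{moduli}}

By concavity the function
\[
H(s)=\frac{\kappa(s)}s+\frac{\eta(s)(\omega(s)+\eta(s))}{s^2}
\]
is non-increasing. Condition \eqref{test} states that $\int_{0+}\dd s/(sH(s))=\infty$. For any fixed $\lambda\in]0,1[$ it is therefore equivalent to $\sum_k1/H(\lambda^k)=\infty$.

\medskip\noindent\emph{Sufficiency.}
We follow the proof of Theorem \ref{local}, in which only the induction step has to be changed. Thus \eqref{runmax} holds for $t<\zeta:=\zeta_{j+1}$. Multiplying the moduli by $K_C$ does not affect \eqref{test}, so we assume $K_C=1$. For $k\ge0$ put
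\[
s_k=(6\sqrt d)^{-k},\qquad t_k=s_k^2,\qquad\ell_k=\frac{\omega(t_k)+\eta(t_k)}{t_k},\qquad\varepsilon_k=\frac{s_k\,\eta(t_k)}{\omega(t_k)+\eta(t_k)}\le s_k.
\]
Since $t_k\le s_k$, concavity gives
\begin{equation}\label{conc}
\eta(s_k)\le\ell_k\varepsilon_k,\qquad\kappa(s_k)+\ell_k^2\varepsilon_k\le s_kH(t_k).
\end{equation}
Call $k$ \emph{good} if $\varepsilon_k\ge t_k$. For all other $k$, \eqref{conc} implies
\[
H(t_k)\ge\frac{(\ell_k\varepsilon_k)^2}{s_k\varepsilon_k}\ge\frac{\eta(s_k)^2}{s_k^3}\ge\frac{\eta(1)^2}{s_k}.
\]
These $k$ contribute a finite amount to $\sum_k1/H(t_k)$, so the sum over the good $k$ diverges.

Fix a good $k$ and let
\[
\phi(u)=\sqrt{u^2+\varepsilon_k^2},\qquad V(z)=\sum_{i=1}^d\bigl(\phi(z_i)-\varepsilon_k\bigr).
\]
As $\phi\ge\varepsilon_k\ge t_k$, we have $\omega(|u|)\le\omega(\phi(u))\le\ell_k\phi(u)$ and $\eta(s_k)\le\ell_k\phi(u)$. So at all times $t<\zeta$ with $Z^*(t)\le s_k$, \eqref{Y} and \eqref{runmax} give $\phi'(Z_i)F_i\le\kappa(s_k)$ and $|G_i|\le2\ell_k\phi(Z_i)$. Here the index $i$ denotes components. Since $\phi''=\varepsilon_k^2/\phi^3$, the operator $\LL$ of the appendix satisfies at these times
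\[
\LL V(Z,F,G)\le d\bigl(\kappa(s_k)+2\ell_k^2\varepsilon_k\bigr)\le2d\,s_kH(t_k).
\]
Hence $\Psi=1+V/(d\,s_kH(t_k))$ satisfies $\LL\Psi\le2\le2\Psi$.

For $|u|\le s_k$ we have $u^2/(3s_k)\le\phi(u)-\varepsilon_k\le|u|$. Thus $V\ge s_k/3$ on $\{|z|=s_k\}$, and $V\le\sqrt d\,s_{k+1}=s_k/6$ on $\{|z|=s_{k+1}\}$. With $\Phi$ as in the appendix, Lemma \ref{step} yields
\[
\Phi(s_k)\le\frac{1+c_k}{1+2c_k}\,\Phi(s_{k+1}),\qquad c_k=\frac1{6dH(t_k)}.
\]
For the remaining $k$ we use $\Phi(s_k)\le\Phi(s_{k+1})$. The $c_k$ are bounded, their sum over the good $k$ diverges, and $\Phi\le1$. Iterating, we find $\Phi(s_k)=0$ for every $k$. So $Z=0$ on $[0,\zeta]$, which completes the induction step.

\medskip\noindent\emph{Necessity.}
Suppose that \eqref{test} fails. We may take $d=m=1$, since further components with zero coefficients can be added. We may also assume that the moduli are constant on $[1,\infty[$, since this only decreases them. Let
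\[
f(x)=\kappa(\norm x),\qquad g(x)=\omega(|x(0)|)+\eta(\norm x).
\]
These coefficients are bounded and continuous. They satisfy \eqref{Y} because moduli are subadditive, and $0$ is a solution.

Let $X$ be a global solution starting from the constant $2^{-n}$ (Lemma \ref{weak}), and define $\theta_s$ by \eqref{theta}. Fix $s=2^{-k}$ with $0\le k<n$, and put $D=\E(\theta_s-\theta_{s/2})$. For $\theta_{s/2}<t<\theta_s$ we have $s/2\le\norm{X_t}\le s$, so by concavity
\[
\tfrac12\kappa(s)\le f(X_t)\le\kappa(s),\qquad g(X_t)\ge\tfrac12\bigl(|X(t)|\,\omega(s)/s+\eta(s)\bigr).
\]
Taking the expectation of $X(\theta_s)-X(\theta_{s/2})\le2s$ gives $D\kappa(s)\le4s$.

Next define $U$ by $U(0)=U'(0)=0$ and $U''(u)=(|u|\omega(s)/s+\eta(s))^{-2}$. On $[-s,s]$ we have
\[
|U'|\le J:=\frac s{\eta(s)(\omega(s)+\eta(s))},\qquad0\le U\le sJ.
\]
It\^o's formula for $U(X)$ between $\theta_{s/2}$ and $\theta_s$ gives
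\[
sJ\ge D/8-J\kappa(s)D\ge D/8-4sJ,
\]
so $D\le40sJ$. Since $H(s)=\kappa(s)/s+1/(sJ)$, the two bounds combine to $D\le44/H(s)$.

Choose $k_0$ with $44\sum_{k\ge k_0}1/H(2^{-k})\le r/2$, and let $\beta=2^{-k_0}$. For every $n>k_0$ we get $\E\,\theta_\beta\le r/2$, and hence
\[
\P\Bigl\{\max_{0\le t\le r}|X(t)|\ge\beta\Bigr\}\ge\frac12.
\]
The set of paths in question is closed. Letting $n\to\infty$ and using Lemma \ref{weak}, we obtain a global solution starting from $0$ which satisfies the same bound. Its law differs from that of the zero solution on the same set-up.\hfill$\Box$

\section{Appendix}

The first two lemmas take the place of the stochastic Gronwall lemmas of \cite{RS,MS,G}. In both, $\zeta$ is a bounded stopping time and $Z$ is an $\R^d$-valued It\^o process with $\dd Z=F\dd t+G\dd W$ on $[0,\zeta]$. We write
\[
Z^*(t)=\max_{0\le u\le t}|Z(u)|,\qquad\tau_s=\inf\{t\in[0,\zeta]:|Z(t)|\ge s\},\qquad\Phi(s)=\E\,\ee^{-2\tau_s},
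\]
with $\inf\emptyset=\infty$. The function $\Phi$ is non-increasing. For $\Psi\in C^2(\R^d)$ let
\[
\LL\Psi(z,F,G)=\langle\nabla\Psi(z),F\rangle+\tfrac12\mathrm{tr}\bigl(G^*\nabla^2\Psi(z)G\bigr).
\]
If $\Psi(z)=\psi(|z|)$ and $z\ne0$, then $\LL\Psi=\psi'(|z|)B+\psi''(|z|)A$.

\begin{lemma}\label{step}
Let $0<s_1<s_2$ and $|Z(0)|\le s_1$. Let $\Psi\in C^2(\R^d)$ be positive, and suppose that $\LL\Psi(Z(t),F(t),G(t))\le2\Psi(Z(t))$ for all $t<\zeta$ with $s_1\le Z^*(t)\le s_2$. Then
\[
\Phi(s_2)\min_{|z|=s_2}\Psi(z)\le\Phi(s_1)\max_{|z|=s_1}\Psi(z).
\]
\end{lemma}

\begin{proof}
On $\{\tau_{s_1}<\infty\}$, It\^o's formula shows that $\ee^{-2t}\Psi(Z(t))$ is a bounded positive supermartingale between $\tau_{s_1}$ and $\tau_{s_2}\wedge\zeta$. Apply optional stopping, discard the contribution of $\{\tau_{s_2}=\infty\}$, and use that $|Z(\tau_{s_i})|=s_i$ whenever $\tau_{s_i}<\infty$.
\end{proof}

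\begin{lemma}\label{gronwall}
Let $0<\alpha<\beta$, $|Z(0)|\le\alpha$ and $\zeta\le T$, and let $h$ be positive and measurable on $]\alpha,\beta[$. Let $\K$ be a compact set of quadruples $(s,z,F,G)$ whose section at each $s\in]\alpha,\beta[$ is $(s,h(s))$-slow. Suppose that $(Z^*(t),Z(t),F(t),G(t))\in\K$ for all $t<\zeta$ with $\alpha\le Z^*(t)\le\beta$. Then
\[
\ee^{-2T}\,\P\{Z^*(\zeta)\ge\beta\}\le\Phi(\beta)\le\exp\Bigl\{-\frac13\int_\alpha^\beta\frac{\dd s}{h(s)}\Bigr\}.
\]
\end{lemma}

\begin{proof}
The first inequality is clear, and for the second we may assume $\Phi(\beta)>0$. Fix $s\in]\alpha,\beta[$, write $h=h(s)$, and take $v,q,a$ from Definition \ref{slow}. Extend $q$ to a positive $C^1$ function on $]v,\infty[$. By \eqref{slow1} there is a continuous function $\chi$ with compact support in $]v,s[$ such that $0\le\chi\le1/(qa)$ there and $\int\chi=1/(2h)$. Put
\[
\mu(u)=\int_v^u\chi(w)\dd w,\qquad\psi(u)=1+\int_v^uq(w)\mu(w)\dd w\qquad(u>v),
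\]
and $\psi=1$ on $[0,v]$. Then $\psi$ is constant on a neighbourhood of $[0,v]$, so $\Psi(z)=\psi(|z|)$ is of class $C^2$, and $\Psi\ge1$. Moreover $\psi(s)\le3/2$ and $\psi'(s)=1/(2h)$, whence
\begin{equation}\label{logder}
\psi'(s)/\psi(s)\ge1/(3h).
\end{equation}

On the section of $\K$ at $s$ we have $\LL\Psi=0$ if $|z|\le v$. If $|z|>v$, then \eqref{slow2} gives
\[
\LL\Psi=\mu\,(qB+q'A)+q\chi A\le\tfrac12+1.
\]
As $\LL\Psi$ is continuous, $\K\cap\{\LL\Psi\ge2\}$ is compact. Its projection to the first coordinate misses $s$, and hence a neighbourhood of $s$. For all $s'>s$ close enough to $s$, Lemma \ref{step} therefore applies and gives
\[
\Phi(s')\psi(s')\le\Phi(s)\psi(s).
\]

The function $-\log\Phi$ is finite, non-negative and non-decreasing on $[\alpha,\beta]$. By the last inequality and \eqref{logder}, its derivative is at least $1/(3h(s))$ at every $s$ where it exists. Lebesgue's theorem on monotone functions now yields
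\[
-\log\Phi(\beta)\ge\int_\alpha^\beta(-\log\Phi)'(s)\dd s\ge\frac13\int_\alpha^\beta\frac{\dd s}{h(s)}.\qedhere
\]
\end{proof}

The last lemma is Skorokhod's classical compactness argument, recorded in the form used above.

\begin{lemma}\label{weak}
Let $f,g$ be bounded and continuous. For every law of $\varphi$, equation \eqref{sfde} has a global solution on some set-up. If $X^n$ are global solutions starting from deterministic $\varphi_n\to\varphi$, then a subsequence converges in law, for the topology of locally uniform convergence, to a global solution starting from $\varphi$.
\end{lemma}

\begin{proof}
For the first assertion let $X^n$ be the Euler scheme in which the coefficients at time $t$ are evaluated at $X^n_{\lfloor nt\rfloor/n}$. In both cases denote the driving Brownian motions by $W^n$. The initial segments are tight, and $\E|X^n(t)-X^n(u)|^4\le c_T|t-u|^2$ for $u,t\in[0,T]$. So the pairs $(X^n,W^n)$ are tight. By Skorokhod's representation we may assume that a subsequence converges almost surely, locally uniformly, to some $(X,W)$. The coefficients at time $t$ then converge boundedly to $f(X_t)$ and $g(X_t)$.

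Let $M(t)=X(t)-X(0)-\int_0^tf(X_u)\dd u$. The processes
\[
M,\quad W,\quad WW^*-tI,\quad MW^*-\int_0^\cdot g(X_u)\dd u,\quad MM^*-\int_0^\cdot(gg^*)(X_u)\dd u
\]
are limits of the corresponding martingales for $(X^n,W^n)$, which are bounded in $L^2$ at each time. Testing against bounded continuous functionals of the past shows that they are martingales for the filtration generated by $(X,W)$. By continuity they remain so for its usual augmentation. Hence $W$ is a Brownian motion for this filtration, and $M-\int_0^\cdot g(X_u)\dd W(u)$ has zero quadratic variation. Thus $X$ solves \eqref{sfde}.
\end{proof}

\end{document}
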